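\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremX}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ad{{\rm ad}}
\def\per{{\rm per}}
\def\Hom{{\rm Hom}}
\def\L{\mathbb L}
\def\hL{\widehat{\mathbb L}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cB{\mathcal B}
\def\bt{\mathbf t}
\def\hot{\,\widehat{\otimes}\,}

\begin{document}

\title{Inductive and Geometric Lie Models in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Parent and Tanr\'e proved that Sullivan's inductive Lie model of the interval equals the model that Lawrence and Sullivan derive from a differential equation. In higher dimensions the induction involves choices, and the known comparisons hold up to isomorphism. We prove that equality persists. On every cell complex to which Sullivan's construction applies, it produces exactly those differentials that admit a flat connection whose integral over each cell is the generator of that cell. The same holds for models natural in simplicial sets. The statement becomes false if only homotopy transfer is allowed on the geometric side.
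\end{abstract}

\maketitle

We compare two ways of attaching a Lie algebra to a cell complex. All vector spaces are rational. A \emph{dgL} is a $\Z$-graded Lie algebra with a derivation $\partial$ of degree $-1$ and square zero, and an element $z$ of degree $-1$ is \emph{flat} if $\partial z+\frac12[z,z]=0$. We write $\L V$ for the free graded Lie algebra on $V$, $\L^kV$ for its part of bracket length $k$, and $\hL V=\prod_k\L^kV$. Elements without a component of length one are \emph{decomposable}. Derivations of $\hL V$ are continuous, and are written $\partial=\partial_0+\partial_1+\cdots$, where $\partial_i$ raises the length by $i$.

Let $X$ be a CW-complex with oriented cells. Assume that the smallest subcomplex $\overline\sigma$ containing a cell $\sigma$ is always $\Q$-acyclic. Let $V$ have one basis element $x_\sigma$ of degree $\dim\sigma-1$ for each cell, let $V(\sigma)$ be spanned by the cells of $\overline\sigma$, and put $L(\sigma)=\hL V(\sigma)$. A derivation of $\hL V$ is \emph{local} if it preserves every $L(\sigma)$. An \emph{inductive model} of $X$ is a local differential for which $\partial_0$ is the cellular boundary and the vertices are flat. These are the possible outcomes of Sullivan's construction \cite{TZ}, which solves $\partial^2=0$ locally, one length at a time.

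Now fix a triangulation $K$ of $X$ in which the $\overline\sigma$ are subcomplexes. (If there is none, the order complex of the cells serves instead; see Section~\ref{sec:inductive}.) For a simplex $\rho$ of $K$, let $c(\rho)$ be the cell carrying it and $\Omega(\rho)$ its algebra of polynomial forms, a $j$-form having degree $-j$. A \emph{local form} is a family of elements of $\Omega(\rho)\hot L(c(\rho))$ compatible with restriction to faces. Completion is by length, and signs follow the Koszul rule. A \emph{connection} is a local form $\alpha$ of total degree $-1$. Its \emph{period} on an $n$-cell is
$$\per_\sigma\alpha=(-1)^{n(n-1)/2}\int_\sigma\alpha\;\in\;L(\sigma)_{n-1}.$$
We call a local derivation $\partial$ of degree $-1$ a \emph{geometric model} if some connection solves
\begin{equation}\label{eq:flat}
d\alpha+\partial\alpha+\tfrac12[\alpha,\alpha]=0,\qquad \per_\sigma\alpha=x_\sigma\ \text{ for all }\sigma .
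\end{equation}

For the interval, with generators $a,b,x$, this is the definition of Lawrence and Sullivan \cite{LS}. Indeed, degrees force $\alpha=u(t)+f(t)\,dt\otimes x$, and \eqref{eq:flat} says that $u$ is a path of flat elements from $a$ to $b$ with $u'=f\,(\partial x-[x,u])$ and $\int_0^1f=1$. Thus the flow of $x$ carries $a$ to $b$ in unit time, which gives
$$\partial x=\ad_x(b)+\frac{\ad_x}{e^{\ad_x}-1}(b-a).$$
Parent and Tanr\'e \cite{PT} proved the conjecture that this is also the inductive model of the interval.

Both notions have a natural version. Let $V[n]$ be the desuspended normalized chains of $\Delta^n$, and consider the cosimplicial Lie algebra $L[n]=\hL V[n]$. A \emph{natural inductive model} is a family of inductive models of the $\Delta^n$ commuting with all cofaces and codegeneracies. It gives a functorial model of every simplicial set. Write $\Delta^n=\{0\le s_1\le\dots\le s_n\le1\}$, and let $\Omega[n]$ consist of the piecewise polynomial forms for subdivisions by finitely many rational hyperplanes $s_j=c$. A \emph{natural form} is a family $\varphi_n\in\Omega[n]\hot L[n]$ with $(f^*\otimes1)\varphi_n=(1\otimes f_*)\varphi_m$ for every monotone $f\colon[m]\to[n]$. A \emph{natural geometric model} is a cosimplicial derivation of degree $-1$ for which a natural form solves \eqref{eq:flat}.

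From dimension two on, a complex has infinitely many inductive models (Remark~\ref{rem:many}). Buijs, F\'elix, Murillo and Tanr\'e proved that the model of the interval is unique, and that any two compatible families of models of the simplices are related by isomorphisms commuting with the cofaces \cite[Theorems 1.4 and 2.8]{BFMT}. Homotopy transfer along Dupont's contraction \cite{Du} gives one particular geometric model \cite{CG}, which represents Getzler's nerve \cite{Ge,Ba,BFMT2,RN}. Its formulae differ from those constructed inductively in \cite{BFMT}; see \cite[Remark 5.4]{CF}. For simplices, these results say that every inductive model is \emph{isomorphic} to a geometric one. We remove the isomorphism, for all complexes and all choices in the induction.

\begin{theoremX}
\leavevmode
\begin{enumerate}
\item For every CW-complex $X$ with $\Q$-acyclic closed cells, a derivation of $\hL V$ is an inductive model if and only if it is a geometric model.
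\item A cosimplicial derivation of $L[\bullet]$ is a natural inductive model if and only if it is a natural geometric model.
\end{enumerate}
\end{theoremX}

For the interval, (1) is the theorem of \cite{PT}. In general, obstruction theory gives a flat connection whose periods are correct modulo decomposables (Section~\ref{sec:inductive}). It cannot give more, because a gauge transformation supported in a cell changes the period, to leading order, only by a boundary. We therefore use second order effects. Section~\ref{sec:brackets} shows that every possible error is a sum of brackets $[u,v]$ of a special kind. Sections~\ref{sec:gauge} and~\ref{sec:main} produce each such bracket from two interacting gauge transformations. In Section~\ref{sec:other} we characterize Getzler's nerve by three axioms, and show that homotopy transfer does not reach all inductive models, even for the triangle.

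For finite $X$, the theorem has the following dual reading. Every local $C_\infty$-structure $(m_k)$ on the cochains, with the usual differential and the usual product at the vertices, admits a $C_\infty$-morphism $(I_k)$ to forms with $\int I_1={\rm id}$ and $\int I_k=0$ for $k\ge2$. Hence all its operations are integrals of wedge products: $m_k=\sum_j\pm\int I_j\wedge I_{k-j}$ for $k\geq 2$.

\section{Inductive models and flat connections}\label{sec:inductive}

We use only the following properties of $K$. The carrier map $c$ is order preserving, where $\tau\le\sigma$ means $\tau\subset\overline\sigma$, and the subcomplex $K_\sigma=\{\rho: c(\rho)\le\sigma\}$ is $\Q$-acyclic of dimension at most $\dim\sigma$. They hold for the order complex of the cells, with $c(\tau_0<\dots<\tau_k)=\tau_k$, since $K_\sigma$ is then a cone.

By acyclicity and dimension, there is a unique augmented chain map sending each cell $\sigma$ to a chain of $K_\sigma$. The symbol $\int_\sigma$ means integration over this chain. If $\dim\sigma=n$, its $n$-simplices have carrier exactly $\sigma$. If $n>0$, the acyclicity of $\overline\sigma$ shows that the cellular boundary of $\sigma$ is non-zero. Distinct cells have disjoint supports, so by induction on $n$ the chain of $\sigma$ is non-zero.

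For a cosimplicial vector space $M$, let $N^nM\subset M[n]$ be the intersection of the kernels of the codegeneracies. It is a functorial direct summand of $M[n]$. The period $\per_n\alpha$ of a natural connection on $\Delta^n$ lies in $N^nL$, because a form pulled back from $\Delta^{n-1}$ has no component of top degree.

We set $D=d+\partial$. The next two statements hold in both settings. The first extends the argument of \cite{LS}.

\begin{proposition}\label{prop:easy}
Every geometric model is an inductive model.
\end{proposition}

\begin{proof}
Applying $D$ to $D\alpha+\frac12[\alpha,\alpha]=0$ and using $[[\alpha,\alpha],\alpha]=0$, we get $\partial^2\alpha=0$. Integration gives $\partial^2x_\sigma=0$. At a vertex $v$ we have $\alpha=x_v$, so $x_v$ is flat. Finally, integrate the length one part of the equation over an $n$-cell. By Stokes' formula,
\begin{equation}\label{eq:stokes}
\partial_0\,\per_\sigma\alpha\equiv\per_{\partial\sigma}\,\alpha\quad\text{modulo decomposables.}
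\end{equation}
So $\partial_0$ is the cellular boundary.
\end{proof}

\begin{proposition}\label{prop:approx}
Every inductive model admits a flat connection $\alpha$, with polynomial coefficients, such that each $\per_\sigma\alpha-x_\sigma$ is decomposable.
\end{proposition}

\begin{proof}
Let $\L(a)$ be the free dgL on a flat element. Sending the vertices to $a$ and the other generators to $0$ defines a dgL morphism $\varepsilon$. Let $I^k$ be its kernel in length $k$. Since $V(\sigma)\to\Q a$ is a quasi-isomorphism, each $(I^k(\sigma),\partial_0)$ is acyclic.

The polynomial local (or natural) forms with values in $I^k$ make an acyclic complex for $d+\partial_0$. To see this, order the vertices of $K$. Dupont's contraction of polynomial forms onto normalized cochains commutes with all simplicial operators \cite{Du,Ge}. Our complex is therefore homotopy equivalent to the total complex $\prod_\rho I^k(c(\rho))$, or $\prod_nN^nI^k$ in the natural case. The filtration of the latter by simplicial dimension is complete and has acyclic quotients.

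Start from $\alpha=\sum_vt_v\otimes a_v$, where the $t_v$ are the barycentric coordinates and $a_v$ is the generator of a $0$-cell of $\overline{c(v)}$. In the natural case, $a_v$ is the generator of $v$. As $\varepsilon\alpha=a$, the curvature $R=D\alpha+\frac12[\alpha,\alpha]$ is killed by $\varepsilon$. Suppose $R$ has length $\ge k$. The identity $DR+[\alpha,R]=0$ shows that its part of length $k$ is a cycle, hence equals $(d+\partial_0)\beta$ with $\beta$ valued in $I^k$. The curvature of $\alpha-\beta$ has length $>k$. In the limit we obtain a flat connection with $\varepsilon\alpha=a$.

The linear part of $\per_\sigma\alpha$ is $\kappa_\sigma x_\sigma$ for some scalar $\kappa_\sigma$, and $\kappa_\sigma=1$ at the vertices. By \eqref{eq:stokes} and induction on $\dim\sigma$, we have $\kappa_\sigma\partial_0x_\sigma=\partial_0x_\sigma\neq0$. Hence $\kappa_\sigma=1$.
\end{proof}

Forms of total degree $0$, with the Baker--Campbell--Hausdorff product $*$, act on flat connections by the gauge action
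\begin{equation}\label{eq:gauge}
e^\varphi\cdot\alpha=\sum_{i\ge0}\frac{\ad_\varphi^i(\alpha)}{i!}-\sum_{i\ge0}\frac{\ad_\varphi^i(D\varphi)}{(i+1)!}.
\end{equation}
We shall use this action to remove the decomposable errors.

\section{Brackets in $\L V$}\label{sec:brackets}

Let $(y_i)_{i\in E}$ be a finite family of at least two homogeneous elements of a graded Lie algebra. For $\emptyset\neq J\subset E$, let $W_J$ be spanned by the iterated brackets that use each index of $J$ exactly once, and no other index.

\begin{proposition}\label{prop:key}
Let $\cB$ be a family of proper subsets of $E$ that contains no singleton. Suppose that $J\cap J'\in\cB$ whenever $J,J'\in\cB$ and $J\cup J'=E$. Then $W_E$ is spanned by the subspaces $[W_J,W_{E\setminus J}]$ for which neither $J$ nor $E\setminus J$ belongs to $\cB$.
\end{proposition}

\begin{proof}
We use induction on $\#E$, the case $\#E=2$ being clear. Let $G$ be the span in the statement. It suffices to prove $[W_J,W_{E\setminus J}]\subset G$ for every non-empty $J\in\cB$, and we do so by a second induction on $\#J$. Put
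$$\cB_J=\{H\subsetneq J: H\cup(E\setminus J)\in\cB\}.$$
Intersecting $H\cup(E\setminus J)$ with $J$ shows that $\cB_J\subset\cB$, so $\cB_J$ contains no singleton. As a family of subsets of $J$, it inherits the intersection property. Since $2\le\#J<\#E$, the space $W_J$ is spanned by brackets $[u',u'']$ with $u'\in W_{H'}$, $u''\in W_{H''}$, $J=H'\sqcup H''$ and $H',H''\notin\cB_J$. For $v\in W_{E\setminus J}$ we have
$$[[u',u''],v]=[u',[u'',v]]\pm[u'',[u',v]].$$
The complement $H''\cup(E\setminus J)$ of $H'$ is not in $\cB$. So the first term lies in $G$, by definition if $H'\notin\cB$, and by the second induction if $H'\in\cB$. The other term is symmetric.
\end{proof}

\begin{corollary}\label{cor:cell}
Let $n\ge1$, and let $V$ be concentrated in degrees $\le n-1$. For $k\ge2$, the space $(\L^kV)_{n-1}$ is spanned by brackets $[u,v]$ with $|u|,|v|\ge0$.
\end{corollary}

\begin{proof}
Take for $(y_i)$ the letters of a monomial of degree $n-1$. Put $\deg J=\sum_{i\in J}|y_i|$ and $\cB=\{J:\deg J\ge n\}$. If $J\cup J'=E$, then $\deg(J\cap J')=\deg J+\deg J'-(n-1)$, so Proposition~\ref{prop:key} applies. It yields factors whose degrees are at most $n-1$ and add up to $n-1$.
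\end{proof}

The natural case needs a finer statement. We first recall the Dold--Kan decomposition of a cosimplicial vector space $M$. For $S=\{j_1<\dots<j_m\}\subset\{1,\dots,n\}$, define $\pi_S\colon[n]\to[m]$ by $\pi_S(i)=\#\{j\in S:j\le i\}$. The codegeneracies are the $\pi_S$ with $m=n-1$. For $u\in N^mM$ put
$$u_S=\sum_{\epsilon\in\{0,1\}^m}(-1)^{\epsilon_1+\dots+\epsilon_m}\,(0,\,j_1-\epsilon_1,\dots,\,j_m-\epsilon_m)_*\,u\;\in\;M[n],$$
where a monotone map $[m]\to[n]$ is written as the list of its values. If $S\not\subset T$, the terms of $(\pi_T)_*u_S$ cancel in pairs. If $S\subset T$, then $(\pi_T)_*u_S=u_{\pi_T(S)}$. In particular $(\pi_S)_*u_S=u$, since non-injective maps kill $u$.

Let $N_SM\subset M[n]$ be the common kernel of the $(\pi_T)_*$ with $T\not\supset S$. Then
\begin{equation}\label{eq:DK}
N_SM=\bigoplus_{T\supset S}\,\{u_T: u\in N^{\#T}M\}.
\end{equation}
Indeed, given $0\neq w\in N_SM$, take $T$ of least cardinality with $u=(\pi_T)_*w\ne0$. Then $T\supset S$ and $u\in N^{\#T}M$. Subtracting $u_T$ from $w$ kills its image under $\pi_T$, and alters its image under $\pi_{T'}$ only for $T'\supset T$. So the process ends at zero. Applying $\pi_T$ for a minimal $T$ also shows that the sum is direct.

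Fix homogeneous bases of the finite dimensional spaces $N^m\L^rV$. A basis element of this space has \emph{size} $m+r$. A quadruple $(u,S,v,T)$ is \emph{admissible in dimension $n$} if $u\in N^{\#S}\L V$ and $v\in N^{\#T}\L V$ are basis elements, the size of $u$ is at most that of $v$, and
$$S\cup T=\{1,\dots,n\},\qquad |u|+|v|=n-1,\qquad 0\le|u|<\#S,\qquad 0\le|v|<\#T.$$

\begin{corollary}\label{cor:natural}
For $k\ge2$, the space $(N^n\L^kV)_{n-1}$ is spanned by the brackets $[u_S,v_T]$ of length $k$ with $(u,S,v,T)$ admissible in dimension $n$.
\end{corollary}

\begin{proof}
By \eqref{eq:DK}, $V[n]$ has a basis of letters $y=z_S$ with $z\in N^{\#S}V$. Call $S$ the support of $y$, and note that $|y|<\#S$. The codegeneracy that omits $j$ kills the letters whose support contains $j$, and maps the other letters bijectively onto those of $V[n-1]$. Hence $N_S\L^kV$ is spanned by the monomials whose letters have supports covering $S$.

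Take a monomial of degree $n-1$ with letters $(y_i)_{i\in E}$ whose supports $S_i$ cover $\{1,\dots,n\}$. Define
$$e(J)=\#\bigcup_{i\in J}S_i-\sum_{i\in J}|y_i|,\qquad \cB=\{J:e(J)\le0\}.$$
We have $e(E)=1$, $e(\{i\})\ge1$ and $e(J\cap J')+e(J\cup J')\le e(J)+e(J')$. So Proposition~\ref{prop:key} applies. It writes the monomial as a sum of brackets $[w,w']$ with $w\in N_S\L V$, $w'\in N_T\L V$, $S\cup T=\{1,\dots,n\}$, $|w|<\#S$ and $|w'|<\#T$. The two degrees are at most $n-1$ and add up to $n-1$, so they are non-negative. Expanding $w$ and $w'$ by \eqref{eq:DK} only enlarges $S$ and $T$. Antisymmetry gives the condition on sizes.
\end{proof}

\section{Gauge transformations and periods}\label{sec:gauge}

We begin with a single simplex. Let $t_0,\dots,t_n$ be its barycentric coordinates and put $\bt=t_0\cdots t_n$. Polynomial functions are identified with $\Q[t]=\Q[t_1,\dots,t_n]$.

\begin{proposition}\label{prop:simplex}
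Let $n\ge1$, and let $(\hL V,\partial)$ be a dgL with $V$ finite dimensional and concentrated in degrees $\le n-1$. Let $\alpha\in\Omega(\Delta^n)\hot\hL V$ be flat, and let $w$ be decomposable of degree $n-1$. There is a form $\varphi$ of total degree $0$, divisible by $\bt$, such that
$$\int_{\Delta^n}e^\varphi\cdot\alpha=\int_{\Delta^n}\alpha+w.$$
\end{proposition}

\begin{proof}
A \emph{move of length $r$} is the gauge transformation $\alpha\mapsto\alpha'$ defined by $\varphi=\eta\otimes u$, where $u\in\L^rV$ has degree $p$, $0\le p<n$, and $\eta=f\,dt_{i_1}\cdots dt_{i_p}$ with $f\in\bt\,\Q[t]$. We have $\int D\varphi=0$, by Stokes' formula and because $p<n$. If $p>0$, then $\eta^2=\eta\,d\eta=0$, so $[\varphi,D\varphi]=0$. If $p=0$, then $[u,u]=0$, so $[\varphi,D\varphi]$ is a $0$-form. Thus \eqref{eq:gauge} gives
\begin{align}
\alpha'&\equiv\alpha-d\eta\otimes u-(-1)^p\eta\otimes\partial_0u&&\text{modulo length}>r,\label{eq:move1}\\
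\textstyle\int\alpha'&\equiv\textstyle\int\alpha\pm\bigl[u,\int\eta\wedge\alpha\bigr]&&\text{modulo length}>2r.\label{eq:move2}
\end{align}

Fix a basis of $\L V$, homogeneous for length and degree. For a basis element $y$ of degree $p$, $0\le p<n$, let $f_y\in\Q[t]$ be the coefficient of $dt_1\cdots dt_{p+1}\otimes y$ in $\alpha$. Call $\alpha$ \emph{$r$-generic} if, for each such $p$, the $f_y$ with $y$ of degree $p$ and length $\le r$ are linearly independent. Every $\alpha$ is $0$-generic, and moves of length $>r$ preserve $r$-genericity.

\smallskip
(A) \emph{An $(r-1)$-generic $\alpha$ can be made $r$-generic by finitely many moves of length $r$ that do not change $\int\alpha$ modulo length $>2r$.}

Treat the basis elements $y$ of length $r$ one at a time, by decreasing degree $p=n-1,\dots,0$. Take $u=y$ and $\eta=f\,dt_1\cdots dt_p$, and require that $\int\eta\wedge\alpha$ have length $>r$. This imposes finitely many linear conditions on $f$, and by \eqref{eq:move2} it preserves $\int\alpha$ to the stated order. By \eqref{eq:move1}, the move adds $\pm\partial f/\partial t_{p+1}$ to $f_y$. The only other coefficients of length $\le r$ that it alters have length $r$ and degree $p-1$, and are not yet treated. The operator $\partial/\partial t_{p+1}$ is injective on the infinite dimensional space $\bt\,\Q[t]$. So we can put the new $f_y$ outside any given finite dimensional space.

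\smallskip
(B) \emph{Let $\alpha$ be $r$-generic. Let $u,v$ have lengths $r\le r'$ and degrees $p,q\ge0$, with $p+q=n-1$. Then some move of length $r'$ adds $[u,v]$ to $\int\alpha$ modulo length $>r+r'$.}

Since $\int\bt f^2>0$ for $f\ne0$, the linear forms $g\mapsto\int gf_y$ on $\bt\,\Q[t]$, for $y$ of degree $p$ and length $\le r$, are independent. Hence there is $\zeta=g\,dt_{p+2}\cdots dt_n$ with $\int\zeta\wedge\alpha\equiv u$ modulo length $>r$. As $2r'\geq r+r'$, formula \eqref{eq:move2} shows that one of the moves $\pm\zeta\otimes v$ works.

\smallskip
We now correct the integral in lengths $k=2,3,\dots$ in turn. Suppose it has the required value in lengths $<k$, and that $\alpha$ is $\lfloor(k-1)/2\rfloor$-generic. By Corollary~\ref{cor:cell}, the error in length $k$ is a finite sum of brackets $[u,v]$ of non-negative degrees and lengths $r\le k/2\le r'$. If $k$ is odd, remove them by (B); these moves preserve the genericity. If $k$ is even, do the same, but apply (A) with $r=k/2$ before each use of (B) and once at the end. In both cases the induction hypothesis holds for $k+1$.

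All moves of stage $k$ have length $\ge k/2$, so their Baker--Campbell--Hausdorff product converges. It is divisible by $\bt$ and is the required $\varphi$.
\end{proof}

In the natural case the simplices cannot be treated separately, because of the degeneracies. We use explicit natural forms with small supports instead. Here $s_j=t_0+\dots+t_{j-1}$, so that $s_0=0$ and $s_{n+1}=1$. For a form $\omega$ on $[0,1]$, let $\omega(s_j)$ be its pullback by $s_j$, and put $\nabla_j\omega=\omega(s_{j+1})-\omega(s_j)$ for $0\le j\le n$. Let $\chi(s)=\min(2s,1)$.

From now on, an \emph{interval} is a closed subinterval of $(\frac12,1)$ with distinct rational end points, and $B<B'$ means $\max B<\min B'$. Let $h_B(s)$ be the distance from $s$ to the complement of $B$. The two \emph{bumps} on $B$ are $h_B$ and $h_B\,ds$. Given bumps $\omega_i$ on intervals $B_1<\dots<B_m$, and $u\in N^m\L V$, set
$$\langle\omega_1,\dots,\omega_m;u\rangle_n=\sum_{f\colon[m]\to[n]\ \text{monotone}}\nabla_{f(0)}\chi\;\nabla_{f(1)}\omega_1\cdots\nabla_{f(m)}\omega_m\otimes f_*u.$$

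\begin{lemma}\label{lem:forms}
This is a natural form. It vanishes wherever some $B_i$ contains no coordinate, and in particular for $n<m$. Where all of $s_1,\dots,s_n$ exceed $\frac12$ and each $B_i$ contains exactly one coordinate $s_{j_i}$, it equals
$$(-1)^m\,\omega_1(s_{j_1})\cdots\omega_m(s_{j_m})\otimes u_{\{j_1,\dots,j_m\}}.$$
\end{lemma}

\begin{proof}
The form $\nabla_j\omega_i$ vanishes unless $[s_j,s_{j+1}]$ meets $B_i$, and $\nabla_j\chi$ vanishes unless it meets $[0,\frac12]$. So the product attached to a non-monotone map $f$ would be zero. Naturality then follows from the telescoping identity $g^*\nabla_j\omega=\sum_{g(i)=j}\nabla_i\omega$, valid for monotone $g$. The second assertion is clear. In the region of the third, $\nabla_0\chi=1$ and the other $\nabla_j\chi$ vanish. The only non-zero $\nabla_j\omega_i$ are $-\omega_i(s_{j_i})$ for $j=j_i$ and $\omega_i(s_{j_i})$ for $j=j_i-1$. This gives the formula.
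\end{proof}

The next lemma is an instance of the vanishing of iterated integrals along a retraced path \cite{Ch}.

\begin{lemma}\label{lem:loop}
Let $h=h_B$. Let $\Theta$ be a product of forms $\theta(s_j)$, where each $\theta$ is $h$, or $dh$, or a function constant on $B$, or a $1$-form vanishing on $B$. If some factor is $h$ or $dh$, then $\int_{\Delta^n}\Theta=0$.
\end{lemma}

\begin{proof}
Cut $\Delta^n$ according to which coordinates lie to the left of $B$, in $B$, and to its right. Each piece is a product of three simplices, and the integral factors accordingly. If no coordinate lies in $B$, then $\Theta$ vanishes on the piece. Otherwise the middle factor is a multiple of an iterated integral over $B$ of forms $h^i\,dh$. Its successive primitives are polynomials in $h$ without constant term, and $h$ vanishes at both ends of $B$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

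By Proposition~\ref{prop:easy}, it remains to solve \eqref{eq:flat} for a given inductive model.

\begin{proof}[Proof of (1)]
Start from the connection $\alpha$ of Proposition~\ref{prop:approx}. Its periods on the vertices are correct for degree reasons. Suppose they are correct on the cells of dimension $<n$. On an $n$-cell $\sigma$ the error is decomposable, by the last paragraph of the proof of that proposition. Choose an $n$-simplex $\rho_\sigma$ with non-zero coefficient in the chain of $\sigma$. Proposition~\ref{prop:simplex}, applied to $L(\sigma)$, gives a form $\varphi_\sigma$ on $\rho_\sigma$ whose gauge action changes $\int_{\rho_\sigma}\alpha$ by the amount that cancels this error.

Extend $\varphi_\sigma$ to $K$ by the same expression in the barycentric coordinates of the vertices of $\rho_\sigma$, keeping the factor $\bt$. The extension vanishes on every simplex not containing $\rho_\sigma$. As $c(\rho_\sigma)=\sigma$, it is a local form. The sum $\Phi=\sum_{\dim\sigma=n}\varphi_\sigma$ is finite on each simplex. It restricts to $\varphi_\sigma$ on $\rho_\sigma$ and to zero on all other simplices of dimension $\le n$. So $e^\Phi\cdot\alpha$ has the correct periods up to dimension $n$, and agrees with $\alpha$ on the $(n-1)$-skeleton of $K$. The process stabilizes on each simplex, and its limit solves \eqref{eq:flat}.
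\end{proof}

\begin{proof}[Proof of (2)]
Let $\alpha^0$ be the pullback of the connection of Proposition~\ref{prop:approx} by the cosimplicial map $(s_j)\mapsto(\chi(s_j))$. It is natural and flat, and has the same periods. Its coefficients are polynomials in the $\chi(s_j)$ and $d\chi(s_j)$. We construct two countable families of natural forms of total degree $0$.

\smallskip
\emph{The forms $\varphi_\lambda$.} The index $\lambda=(u,A)$ consists of a basis element $u\in N^m\L V$ with $0\le|u|<m$ and a subset $A\subset\{1,\dots,m\}$ with $\#A=|u|$. Choose pairwise disjoint intervals $U_\lambda$, and intervals $B_{\lambda,1}<\dots<B_{\lambda,m}$ in the interior of $U_\lambda$. Let $\omega_i$ be the bump on $B_{\lambda,i}$ which is a $1$-form if $i\in A$ and a function otherwise. Put $\varphi_\lambda=\langle\omega_1,\dots,\omega_m;u\rangle$.

\smallskip
\emph{The forms $\psi_\mu$.} The index $\mu=(u,S,v,T)$ is a quadruple admissible in some dimension $n=n(\mu)$. Put $w_\mu=[u_S,v_T]$, and let $\ell(\mu)$ be the sum of the lengths of $u$ and $v$. We have $\#(S\setminus T)=n-\#T\le|u|$, and likewise $\#(T\setminus S)\le|v|$. So we can choose a partition
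$$\{1,\dots,n\}=P\sqcup\{j_0\}\sqcup Q,\qquad \#P=|u|,\quad\#Q=|v|,$$
with $P\cup\{j_0\}\subset S$ and $Q\cup\{j_0\}\subset T$. The \emph{partner} of $\mu$ is $\lambda=\lambda(\mu)=(u,\pi_S(P))$. Choose intervals $C_1<\dots<C_n$ in the interior of $U_\lambda$ as follows:
\begin{itemize}
\item if $j\in S\setminus T$, then $C_j=B_{\lambda,\pi_S(j)}$;
\item if $j\in S\cap T$, then $C_j$ lies in the interior of the left half of $B_{\lambda,\pi_S(j)}$;
\item if $j\in T\setminus S$, then $C_j$ is disjoint from all the $B_{\lambda,i}$.
\end{itemize}
We also require the intervals $C_j$, $j\in T$, to be disjoint for distinct $\mu$. This is achieved by choosing them successively, since finitely many disjoint closed subintervals never fill an open interval. For $j\in T$, let $\omega'_j$ be the bump on $C_j$ which is a $1$-form if $j\in Q$ and a function otherwise. Put $\psi_\mu=\langle(\omega'_j)_{j\in T};v\rangle$.

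\smallskip
For rational numbers $c_\mu$, to be determined, set
$$\Phi=\sum_\lambda\varphi_\lambda+\sum_\mu c_\mu\psi_\mu,\qquad\alpha=e^\Phi\cdot\alpha^0.$$
Each $u$ occurs in finitely many $\lambda$. By the condition on sizes, each $v$ is the third entry of finitely many $\mu$. By Lemma~\ref{lem:forms}, the sums are therefore finite on each simplex and in each length. So $\alpha$ is a natural flat connection. Expand \eqref{eq:gauge} multilinearly in the $\varphi_\lambda$ and the $\psi_\mu$, and consider the periods of the resulting terms.

\smallskip
\emph{Terms without periods.} Suppose a term contains $\psi_\mu$ but not $\varphi_{\lambda(\mu)}$. On the interval $C_{j_0}$ of $\mu$, the function $\chi$ is constant, and all bumps in the term vanish except $h_{C_{j_0}}$. So its periods are zero by Lemma~\ref{lem:loop}. The same holds for a term that contains some $\varphi_{(u,A)}$ and no $\psi_\mu$: use $B_{(u,A),i}$ with $i\notin A$.

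Apart from $\alpha^0$ itself, each remaining term contains some $\psi_\mu$, and contains $\varphi_{\lambda(\mu)}$ for every such $\mu$. Its length is greater than each of these $\ell(\mu)$, unless it is one of the two summands of $c_\mu Z_\mu$, where
$$Z_\mu=-\tfrac12\bigl([\varphi_{\lambda},D\psi_\mu]+[\psi_\mu,D\varphi_{\lambda}]\bigr),\qquad\lambda=\lambda(\mu).$$

\smallskip
\emph{The periods of $Z_\mu$.} Let $n=n(\mu)$. The form $Z_\mu$ has form degree at most $n$, and it vanishes unless each of the $n$ intervals $C_j$ contains a coordinate. Hence $\per_mZ_\mu=0$ for $m\ne n$. On $\Delta^n$, both $Z_\mu$ and $[\varphi_\lambda,\psi_\mu]$ are supported in the box $C_1\times\dots\times C_n$, which lies in the interior. There, Lemma~\ref{lem:forms} gives $\varphi_\lambda=\pm\eta\otimes u_S$ and $\psi_\mu=\pm\zeta\otimes v_T$, with
$$\eta=\prod_{j\in S}\omega_{\pi_S(j)}(s_j),\qquad\zeta=\prod_{j\in T}\omega'_j(s_j).$$
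Only the part $d$ of $D$ contributes an $n$-form, and $\int d[\varphi_\lambda,\psi_\mu]=0$. Thus
$$\int_{\Delta^n} Z_\mu=\int_{\Delta^n}[d\varphi_\lambda,\psi_\mu]=\pm\Bigl(\int_{C_1\times\dots\times C_n}d\eta\wedge\zeta\Bigr)\,w_\mu .$$
The product $\eta\wedge\zeta$ contains $ds_j$ for every $j\neq j_0$, so only the derivative of $\eta$ in $s_{j_0}$ survives. The function $\omega_{\pi_S(j_0)}$ has slope $1$ on $C_{j_0}$. Up to sign, the last integral is then a product of $n$ positive integrals in one variable. Therefore $\per_nZ_\mu=\kappa_\mu w_\mu$, with $\kappa_\mu$ a non-zero rational number.

\smallskip
\emph{Choice of the $c_\mu$.} We have shown that $\per_n\alpha$ has the same linear part as $\per_n\alpha^0$, namely the top generator. For $k\ge2$, its part of length $k$ is
$$\sum_{n(\mu)=n,\ \ell(\mu)=k}c_\mu\kappa_\mu w_\mu\;+\;r_{n,k},$$
where $r_{n,k}\in(N^n\L^kV)_{n-1}$ depends only on the $c_\mu$ with $\ell(\mu)<k$. By Corollary~\ref{cor:natural}, the $w_\mu$ in this finite sum span $(N^n\L^kV)_{n-1}$. By induction on $k$, we can choose the $c_\mu$ so that these parts vanish for all $n$. Then $\alpha$ solves \eqref{eq:flat}.
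\end{proof}

The connection in (1) is polynomial on each simplex of $K$. The one in (2) is piecewise polynomial, and we do not know whether it can always be taken polynomial.

\section{Other comparisons between the models}\label{sec:other}

\begin{remark}\label{rem:many}
The inductive model of $X$ is unique exactly when $\dim X\le1$. Uniqueness for graphs follows from the case of the interval. If $\dim X\geq 2$, then $X$ has a $2$-cell $\sigma$ with an edge $\tau$, since boundaries are non-zero. Conjugation by $x_\sigma\mapsto x_\sigma+c\,[x_\tau,x_\sigma]$ adds $-c\,\partial_0[x_\tau,x_\sigma]$ to $\partial_1x_\sigma$. This gives a different model for each $c\in\Q$.
\end{remark}

All these models are isomorphic. For simplices and cofaces this is \cite[Theorem 2.8]{BFMT}. The cosimplicial statement appears in \cite{BFMT2}, with a reference to that theorem. We include the acyclic models argument, which also handles the codegeneracies. It uses the fact that a cosimplicial map $V[\bullet]_{n-1}\to M$ amounts to an element of $N^nM$, the image of the top generator. In particular $V[\bullet]_{n-1}$ is projective.

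\begin{proposition}\label{prop:iso}
Two inductive models of $X$ are conjugate by a local automorphism whose linear part is the identity. Two natural inductive models are conjugate by a cosimplicial automorphism of the same kind.
\end{proposition}

\begin{proof}
Suppose $\partial_j=\partial'_j$ for $j<i$, where $i\ge1$. Then $\theta=\partial_i-\partial'_i$ anticommutes with $\partial_0$ and kills the vertices. We construct $H\colon V\to\L^{i+1}V$ with $\partial_0H-H\partial_0=\theta$ by induction on cells, starting from $H=0$ on vertices. The element $\theta x_\sigma+H\partial_0x_\sigma$ is a cycle of degree $\ge-1$ in $\L^{i+1}V(\sigma)$. The homology of this complex is $\L^{i+1}(a)$, which lies in degree $\le-2$, so we may take for $Hx_\sigma$ a primitive. In the natural case the cycle lies in the direct summand $N^n$, and we take the primitive there. Conjugating $\partial$ by the automorphism $x\mapsto x+Hx$ makes $\partial_i$ equal to $\partial'_i$. The composite of these automorphisms converges.
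\end{proof}

Call a dgL \emph{pronilpotent} if it is complete for its lower central series.

\begin{corollary}
Let $M$ be a cosimplicial pronilpotent dgL, and consider $F(L)=\Hom(M,L)$ for pronilpotent $L$. Suppose that:
\begin{enumerate}
\item the vertices of $F(L)$ are naturally the flat elements of $L$;
\item for abelian $L$, $F(L)$ is naturally the Dold--Kan simplicial set $\Hom(V[\bullet],L)$;
\item $F$ sends surjections to Kan fibrations.
\end{enumerate}
Then, on nilpotent dgL's, $F$ is naturally isomorphic to Getzler's nerve.
\end{corollary}

\begin{proof}
By the Yoneda lemma, $M[0]=\L(a)$ and $M/[M,M]\cong V[\bullet]$. Rescale this isomorphism so that $a$ maps to the vertex. Write $V[n]=\Q x_0\oplus U\oplus\partial_0U$, with $\partial_0$ injective on $U$. Let $G=\hL(\Q a\oplus U\oplus\partial U)$, with $a$ flat. Sending $a$ to the vertex $0$ and lifting $U$ gives a morphism $G\to M[n]$. It is bijective on indecomposables, hence surjective. Lifting against $\Delta^0\to\Delta^n$, by (3), gives a section. The section is again bijective on indecomposables, hence surjective. So $M[n]\cong G$ is a complete free Lie algebra.

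By projectivity, $M\to V[\bullet]$ has a graded cosimplicial section. This section identifies $M$ with a natural inductive model. By Proposition~\ref{prop:iso}, $M$ is isomorphic to the model transferred along Dupont's contraction, and that model represents the nerve \cite{Ba,BFMT2,RN}.
\end{proof}

One could hope to strengthen the Main Theorem by obtaining every inductive model through homotopy transfer, along a suitable local contraction of forms onto cochains whose projection is integration. (Transferred structures in general are studied in \cite{MR}.) A transferred model comes with a solution of \eqref{eq:flat} whose decomposable part lies in the image of the homotopy operator. There are no $(n+1)$-forms on $\Delta^n$, so the $n$-form component of this solution is $\omega\otimes x_{0\dots n}$ for a scalar form $\omega$. On the interval this condition is automatic. On the triangle it can be impossible.

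\begin{proposition}
There is an inductive model of $\Delta^2$ for which no solution of \eqref{eq:flat}, even with smooth coefficients, has a $2$-form component of the shape $\omega\otimes x_{012}$.
\end{proposition}

\begin{proof}
Start from the model of \cite[Proposition 2.7]{BFMT}, whose top generator $y$ satisfies
$$\partial y=x_{01}*x_{12}*(-x_{02})-[x_0,y].$$
Taking $x_{012}=y+[x_{01},y]$ as top generator instead gives another inductive model.

Consider the dgL $\Q\xi\oplus\Q[[z]]m\oplus\Q[[z]]m'$, with $|\xi|=|m|=0$ and $|m'|=1$. The last two summands form an abelian ideal on which $\ad_\xi$ is multiplication by $z$, and $\partial m'=m$, $\partial\xi=0$. Since $\xi*m*(-\xi)=e^zm$, we obtain a dgL morphism by killing the vertices and setting
$$x_{01},x_{02}\mapsto\xi,\qquad x_{12}\mapsto m,\qquad y\mapsto e^zm'.$$
It would send a solution of the stated shape to $\theta\otimes\xi+\beta\otimes m+(1+z)e^z\omega\otimes m'$, where $\beta$ is a power series in $z$ with $1$-forms as coefficients. Flatness gives $\theta=dg$, where we take $g=0$ at the vertex $0$, and
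$$d(e^{zg}\beta)=-(1+z)\,e^z\,e^{zg}\,\omega.$$
By locality and the periods on the edges, $g=1$ along the edge $12$. The form $\beta$ has integral $1$ on that edge and vanishes on the other two. Stokes' formula now yields $\int e^{zg}\omega=-1/(1+z)$. Hence $\bigl|\int g^k\omega\bigr|=k!$ for all $k$, which is impossible because $g$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
R. Bandiera, \emph{Descent of Deligne--Getzler $\infty$-groupoids}, arXiv:1705.02880.

\bibitem{BFMT}
U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{Lie models of simplicial sets and representability of the Quillen functor}, Israel J. Math. \textbf{238} (2020), 313--358. Numbering as in arXiv:1508.01442.

\bibitem{BFMT2}
U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{The infinity Quillen functor, Maurer--Cartan elements and DGL realizations}, arXiv:1702.04397.

\bibitem{CF}
R. Campos and M. Fuentes, \emph{Free rational homotopy theory via curved Lie algebras and counital $C_\infty$-coalgebras}, arXiv:2612.11622.

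\bibitem{Ch}
K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{CG}
X. Z. Cheng and E. Getzler, \emph{Transferring homotopy commutative algebraic structures}, J. Pure Appl. Algebra \textbf{212} (2008), 2535--2542.

\bibitem{Du}
J. L. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology \textbf{15} (1976), 233--245.

\bibitem{Ge}
E. Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. (2) \textbf{170} (2009), 271--301.

\bibitem{LS}
R. Lawrence and D. Sullivan, \emph{A formula for topology/deformations and its significance}, Fund. Math. \textbf{225} (2014), 229--242.

\bibitem{MR}
M. Markl and C. L. Rogers, \emph{Which homotopy algebras come from transfer?}, arXiv:2006.00072.

\bibitem{PT}
P.-E. Parent and D. Tanr\'e, \emph{Lawrence--Sullivan models for the interval}, Topology Appl. \textbf{159} (2012), 371--378.

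\bibitem{RN}
D. Robert-Nicoud, \emph{Representing the deformation $\infty$-groupoid}, Algebr. Geom. Topol. \textbf{19} (2019), 1453--1476.

\bibitem{TZ}
T. Tradler and M. Zeinalian, \emph{Infinity structure of Poincar\'e duality spaces}, Algebr. Geom. Topol. \textbf{7} (2007), 233--260, with an appendix by D. Sullivan.

\end{thebibliography}

\end{document}
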